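\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\CS}{\mathtt{CS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}

\begin{document}

\title[The delocalized phase in total variation]{Sharp total variation estimates in the delocalized phase of the $1$-d Anderson Hamiltonian}
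\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Anderson Hamiltonian $\cH_L=-\partial_t^2+dB$ with white noise potential on $[0,L]$. Dumaz and Labb\'e proved that its eigenvalues and eigenvectors near an energy $E\sim L/\tau$ converge in law to those of a random Dirac operator $\CS_\tau$, whose spectrum is the point process $\Sch_\tau$. We show that the eigenvalues converge in total variation, and we find the exact order of the error for every size of window. Uniformly over the delocalized phase, the distance between the $2K+1$ eigenvalues centred at the $N$-th one and the corresponding points of $\Sch_\tau$ is bounded above and below by multiples of $\min(1,K^{3/2}/N)$. At energies of order $L$, the approximation therefore holds if and only if $K=o(L)$. Below this threshold, the two operators can be coupled so that, with high probability, their eigenvalues in the window are equal and their eigenvectors are uniformly close. We also give a corrected approximation, valid for $N^{1-\eps}$ eigenvalues, and we compute the profile of the transition at the top of the spectrum.
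\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to measure how well the high eigenvalues of the Anderson Hamiltonian
$$\cH_L:=-\partial_t^2+dB\;,\quad t\in(0,L)\;,$$
are described by their scaling limit. Here $B$ is a Brownian motion and the boundary conditions are Dirichlet. This operator was constructed in \cite{FN}. We write $\mu_1<\mu_2<\dots$ for its eigenvalues and $\varphi_1,\varphi_2,\dots$ for its eigenvectors, with $\varphi_n'(0)>0$.

Dumaz and Labb\'e determined the local behavior of the spectrum near an energy $E=E(L)$ as $L\to\infty$. For $E\ll L$ the eigenvectors are localized and the statistics are Poisson \cite{DLcross}. The remaining energies form the delocalized phase \cite{DL}, which consists of two regimes:
\begin{enumerate}
\item Critical, $E\sim L/\tau$: the limit is the process $\Sch_\tau$ of Kritchevski, Valk\'o and Vir\'ag \cite{KVV};
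\item Top, $E\gg L$: the limit is $2\pi\Z$.
\end{enumerate}

Let us recall the limiting objects. Take a real Brownian motion $\cB$ and an independent complex one $\cW$, with standard real and imaginary parts. For $\gl\in\R$, solve on $[0,1]$
\begin{equation}\label{Eq:Sch}\begin{split}
d\Theta_\gl&=\frac\gl2dt+\frac{\sqrt\tau}2d\cB+\frac{\sqrt\tau}{2\sqrt2}\Re(e^{2i\Theta_\gl}d\cW)\;,\\
d\rho_\gl&=\frac\tau8dt+\frac{\sqrt\tau}{2\sqrt2}\Im(e^{2i\Theta_\gl}d\cW)\;,
\end{split}\end{equation}
with $\Theta_\gl(0)=\rho_\gl(0)=0$. For $j\in\Z$, let $\Lambda^\tau_j$ be the unique $\gl$ such that $\Theta_\gl(1)=\pi j$, and let $\Psi^\tau_j$ be the function $e^{\rho_\gl+i\Theta_\gl}/\|e^{\rho_\gl}\|_{L^2}$ at this value of $\gl$. Then $\Sch_\tau=\{\Lambda_j^\tau:j\in\Z\}$. Identifying $(f_1,f_2)\in\R^2$ with $f_2+if_1$, the pairs $(\Lambda^\tau_j,\Psi^\tau_j)$ are the eigenvalues and eigenvectors of the Critical Schr\"odinger operator $\CS_\tau$ of \cite{DL}.

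The convergence established in \cite{DL} is in law, concerns a bounded number of eigenvalues and comes with no rate. This leaves two questions:
\begin{enumerate}
\item Can the eigenvalues of $\cH_L$ be made \emph{equal} to the points of $\Sch_\tau$, and with what probability?
\item How many eigenvalues can be treated at once?
\end{enumerate}

We locate the energy through an integer $N$. Set
\begin{equation}\label{Eq:X}
E:=\Big(\frac{\pi N}L\Big)^2\;,\qquad\tau:=\frac LE\;,\qquad X_j:=2L\sqrt{\mu_{N+j}\vee0}-2\pi N\;.
\end{equation}
The square root unfolds the spectrum, as in \cite{KN}. For $1\le K<N$ we let
$$\Delta_K:=\dTV\big((X_j)_{|j|\le K},(\Lambda^\tau_j)_{|j|\le K}\big)\;,$$
where $\dTV(Y,Y'):=\sup_A|\P(Y\in A)-\P(Y'\in A)|$. Our main result answers both questions in the whole delocalized phase.

\begin{theorem}\label{Th:Main}
Fix $\tau_0>0$. There exist $c,C,N_0>0$ such that for all $N\ge N_0$, all $L>0$ with $\tau\le\tau_0$ and all $1\le K<N$,
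$$c\,\min\Big(1,\frac{K^{3/2}}N\Big)\;\le\;\Delta_K\;\le\;C\,\frac{K^{3/2}}N\;.$$
Moreover $\Delta_K\to1$ as $K^{3/2}/N\to\infty$, uniformly over $\tau\le\tau_0$.
\end{theorem}

In the Critical regime $N$ is of order $L^{3/2}$. The optimal rate on a fixed window is thus $L^{-3/2}$, and $\Delta_K\to0$ if and only if $K=o(L)$. The parameter $\tau$ may be arbitrarily small. The theorem then describes the fluctuations around $2\pi\Z$ in the Top regime, including the case where $L$ is fixed.

Let us situate this result. The process $\Sch_\tau$ was first obtained from discrete operators \cite{KVV}, whose eigenvectors were described by Rifkind and Vir\'ag \cite{RV}. Related limits for decaying potentials appear in \cite{KN,Han}. Dumaz and Labb\'e \cite{DLDirac} recently studied the infinite-volume version of $\CS_\tau$, and they announce there that it is a universal limit at small disorder. For fixed $L$, Dong, Jian and Yuan \cite{DJY} expand each high eigenvalue and eigenvector to first order in the noise. For random matrices, quantitative comparisons with the limit are available through operator couplings \cite{VV} or determinantal formulas \cite{CT}. We know of no earlier rate, or total variation estimate, for the convergence to $\Sch_\tau$.

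\subsection*{Beyond the threshold}

The exponent $3/2$ has a simple origin. The eigenvalue of rank $N+j$ feels the parameter $\tau_j:=\tau(1+j/N)^{-2}$ rather than $\tau$. The relative errors $j/N$ add up in $\ell^2$, and this gives $K^{3/2}/N$. Our second result shows that nothing else goes wrong up to almost macroscopic windows.

\begin{theorem}\label{Th:Moving}
Fix $\tau_0,\eta>0$. There exists $C>0$ such that, whenever $\tau\le\tau_0$ and $1\le K<N$,
$$\dTV\big((X_j)_{|j|\le K},(\Lambda^{\tau_j}_j)_{|j|\le K}\big)\le C\,\frac{K^{1+\eta}}N\;,$$
where all the $\Lambda_j^{\tau_j}$ are built from the same pair $(\cB,\cW)$.
\end{theorem}

\subsection*{Coupling of the eigenvectors}

Following \cite{DL}, we remove the fast rotation from the eigenvectors: let $\Psi^{(E)}_j$ be the function
$$t\mapsto e^{-i\pi Nt}\Big(\frac1{\sqrt E}\varphi'_{N+j}(Lt)+i\varphi_{N+j}(Lt)\Big)\;,$$
normalized in $L^2([0,1])$.

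\begin{theorem}[Joint coupling]\label{Th:Joint}
Fix $\tau_0>0$ and $\eta\in(0,1/6]$. There exists $C>0$ such that, whenever $\tau\le\tau_0$ and $1\le K\le N^{2/3}$, one can couple $\cH_L$ and $\CS_\tau$ so that with probability at least $1-C(K^{3/2}/N+N^{-\eta})$, for all $|j|\le K$,
$$X_j=\Lambda_j^\tau\qquad\text{and}\qquad\|\Psi_j^{(E)}-\Psi_j^\tau\|_\infty\le N^{2\eta}\Big(\frac1{\sqrt N}+\frac KN\Big)\;.$$
\end{theorem}

For fixed $K$, this contains the convergence of the eigenvalues and eigenvectors in \cite[Theorems 1, 4 and 6]{DL}. Indeed, for a general energy write $L\sqrt E=\pi N+\ell_E$ with $\ell_E\in[0,\pi)$. The rescaled eigenvalue used there is $X_j+(X_j/2-\ell_E)^2/(L\sqrt E)$ when $\mu_{N+j}>0$, and $(\Lambda_j^\tau,\Psi_j^\tau)$ is continuous in $\tau\ge0$.

\subsection*{Top of the spectrum}

When $\tau\to0$ we can follow the transition of $\Delta_K$ from $0$ to $1$ exactly.

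\begin{theorem}\label{Th:Top}
Assume that $N\to\infty$, $\tau\to0$ and $K^{3/2}/N\to\kappa_*\in(0,\infty)$. Then, with $\beta$ a standard Gaussian variable,
$$\Delta_K\longrightarrow\E\bigg[\operatorname{erf}\bigg(\kappa_*\sqrt{\frac{1+\beta^2}6}\,\bigg)\bigg]\;.$$
\end{theorem}

We do not identify such a profile for fixed $\tau>0$.

\subsection*{Moving the eigenvalues one at a time}

We join $\cH_L$ to $\CS_\tau$ by a path of systems of SDEs, differentiate the law of the eigenvalues along the path, and integrate by parts on Wiener space. Interpolation, localization and regularization are standard tools for total variation estimates in fixed dimension, see \cite{BC,BCP}. Here the difficulty is to get the exact dependence on the dimension $2K+1$, and we rely on two facts.

First, some explicit perturbations of the noise move one eigenvalue and leave the others almost unchanged. They come from the biorthogonality of products of solutions, a classical idea of inverse spectral theory \cite{PT}. Second, these perturbations satisfy a Bessel inequality with no logarithmic loss, even with anticipating coefficients (Proposition \ref{Prop:Osc}).

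\medskip

The article is organized as follows. Section \ref{Sec:SDE} introduces the interpolating SDEs and Section \ref{Sec:IBP} the integration by parts formula. In Section \ref{Sec:Upper} we prove Theorem \ref{Th:Moving}, the upper bound of Theorem \ref{Th:Main}, and Theorem \ref{Th:Joint}. Section \ref{Sec:Lower} contains the lower bounds and Section \ref{Sec:Top} the proof of Theorem \ref{Th:Top}.

\section{An interpolating family of SDEs}\label{Sec:SDE}

We first define the family and show that its eigenvalues are smooth functionals of the noise. We then prove the oscillatory estimates on which the rest of the article is based.

From now on $\tau_0>0$ and $\eta\in(0,1/6]$ are fixed, with $\eta=1/6$ for Theorems \ref{Th:Main} and \ref{Th:Top}. We set
$$a:=\sqrt\tau\;,\qquad I:=[0,3\sqrt{\tau_0}]\;,\qquad\kappa:=K^{3/2}/N\;.$$
We assume that $N$ is large and that $K^{1+\eta}\le N$, since the upper bounds are trivial otherwise. In particular $K/N$ is bounded by a negative power of $N$. The indices $j,l$ range over $\{-K,\dots,K\}$. Constants depend only on $\tau_0$, $\eta$ and the exponents of the norms involved.

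\subsection{The equations}

We write the points of $\R^3=\R\times\C$ as $x=(x_0,x_1)$, so that $x\cdot x'=x_0x_0'+\Re(\bar x_1x_1')$. Set
$$e(t):=(-1,\sqrt2e^{-2i\pi Nt})\in\R^3\;,\qquad\Omega(t):=e(t)e(t)^\intercal-\Id\;.$$
The entries of $\Omega$ are linear combinations of $e^{\pm2i\pi Nt}$ and $e^{\pm4i\pi Nt}$. For $\phi\in[0,\pi/2]$, define $P(t),Q(t):\R^3\to\R^4$ by $P(t)x:=(x\cos\phi,\,e(t)\cdot x\,\sin\phi)$ and $Q:=\partial_\phi P$. Then
\begin{equation}\label{Eq:PQ}
P^\intercal P=\Id+\sin^2\phi\;\Omega\;,\qquad Q^\intercal P=\sin\phi\cos\phi\;\Omega\;.
\end{equation}
Let $B^{(L)}(t):=L^{-1/2}B(Lt)$ and take $(\cB,\cW)$ independent of $B$. Then $\mathbf W:=(\cB,\overline\cW,B^{(L)})$ is a Brownian motion in $\R^4$, and we set $d\xi:=P^\intercal d\mathbf W$. For $\gl\in\R$ and $\alpha\in I$, consider the equation in $\C$
\begin{equation}\label{Eq:y}
du=\frac{i\gl}2u\,dt+\alpha A(d\xi)u\;,\qquad A(x)u:=\frac i2\Big(x_0u+\frac{x_1}{\sqrt2}\bar u\Big)\;.
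\end{equation}
We have $A(x)^2=-\frac14(x_0^2-|x_1|^2/2)$. This vanishes at $x=e(t)$ and sums to zero over an orthonormal basis, so the It\^o and Stratonovich forms of \eqref{Eq:y} coincide.

Let $y=y(t;\gl,\alpha,\phi)$ and $v=v(t;\gl,\alpha,\phi)$ be the solutions starting from $1$ and $i$, and let $\Theta$ be the continuous argument of $y$, with $\Theta(0)=0$. The two ends of the family are as follows.

\smallskip
\emph{The case $\phi=0$.} By It\^o's formula, $(\Theta,\ln|y|)$ solves \eqref{Eq:Sch} with $\alpha^2$ in place of $\tau$.

\smallskip
\emph{The case $\phi=\pi/2$.} Assume that $\nu:=\pi N+\gl/2>0$ and $\alpha=a\pi N/\nu=L^{3/2}/\nu$. Let $f$ solve the rescaled eigenvalue equation $-f''+L^{3/2}f\,dB^{(L)}=\nu^2f$, with $f(0)=0$ and $f'(0)=\nu$. A direct computation gives
\begin{equation}\label{Eq:Schrodinger}
y=e^{-i\pi Nt}(f'/\nu+if)\;.
\end{equation}
Thus $\pi Nt+\Theta$ is the Pr\"ufer angle of $f$, and the Sturm oscillation theorem \cite{FN} yields
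\begin{equation}\label{Eq:Sturm}
X_j\le\gl\iff\Theta(1)\ge\pi j\;,\qquad X_j=\gl\iff\Theta(1)=\pi j\;.
\end{equation}

For $u,u'\in\C$, let $[u,u']:=\Im(\bar uu')$ and $q(u,u'):=(\Re(\bar uu'),uu'/\sqrt2)\in\R^3$. The map $q$ is symmetric and $[u,A(x)u']=\frac12x\cdot q(u,u')$. Consequently, if $u$ and $u'$ solve \eqref{Eq:y} with parameters $(\gl,\alpha,\phi)$ and $(\gl',\alpha',\phi)$, then
\begin{equation}\label{Eq:Wronskian}
d[u,u']=\frac{\gl'-\gl}2\Re(\bar uu')\,dt+\frac{\alpha'-\alpha}2\,q(u,u')\circ d\xi\;.
\end{equation}
In particular, writing $\|y\|$ for the norm in $L^2([0,1])$,
\begin{equation}\label{Eq:dlambda}
[y,v]=1\;,\qquad\|y\|^2=2[y,\partial_\gl y](1)\;,\qquad\partial_\gl\Theta(1)=\frac{\|y\|^2}{2|y(1)|^2}>0\;.
\end{equation}

\subsection{Smoothness of the eigenvalues}

We use the Malliavin calculus of $\mathbf W$, see \cite{Nualart}. Let $H:=L^2([0,1],\R^4)$, let $D$ be the derivative and $\delta$ the Skorohod integral. For $F$ with values in a Hilbert space, set $\|F\|_{k,p}^p:=\sum_{m\le k}\E\|D^mF\|^p$. Recall that for $1<p<\infty$
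\begin{equation}\label{Eq:Malliavin}\begin{gathered}
\E[F\delta(h)]=\E\langle DF,h\rangle\;,\qquad F\delta(h)=\delta(Fh)+\langle DF,h\rangle\;,\\
\|\delta(h)\|_{k,p}\le C\|h\|_{k+1,p}\;.
\end{gathered}\end{equation}

\emph{We write $F=O(\eps)$ when $\|F\|_{k,p}\le C_{k,p}\,\eps$ for all $k$ and $p$.} For a process $c$, we write $c=O_\infty(1)$ when $\sup_t\|D^kc(t)\|$ is bounded in $L^p$ for all $k$ and $p$.

Consider a random field $F$ that depends smoothly on $x\in\R^d$, and possibly on parameters such as $\alpha,\phi$ that range over compact intervals. We call it \emph{tame} if every norm $\|\cdot\|_{k,p}$ of every partial derivative of $F$ is bounded by a polynomial in $|x|$. For a field of processes, we use the norms that define $O_\infty$.

\begin{lemma}\label{Lemma:Tame}
(i) If $F$ is tame and $U=O(1)$, then $F(U)=O(1)$ (or $O_\infty(1)$ for a process) and the chain rule holds. If $h$ is tame and $H$-valued, then
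\begin{equation}\label{Eq:Subst}
\delta(h(x))\big|_{x=U}=\delta(h(U))+\sum_m\langle\partial_mh(U),DU_m\rangle\;.
\end{equation}
(ii) Let $d=1$ and let $G$ be real, with $\partial_xG>0$. Assume that $G$ and $1/\partial_xG$ are tame, and that $G$ has a zero $U$ whose moments are all bounded. Then $U$ is a tame field of the remaining parameters, and $DU=-(DG/\partial_xG)(U)$.
\end{lemma}

\begin{proof}
(i) By the Sobolev embedding, the moments of the $\mathcal C^m$-norm of $D^kF$ on a unit cube grow polynomially with the position of the cube. The tails of $U$ decay faster than any power, so a partition of unity reduces the problem to fields supported in one cube. A Fourier expansion reduces it further to fields $g(x)F_0$ with $g$ deterministic. For those, the claims are the usual chain rule and the second identity in \eqref{Eq:Malliavin}.

(ii) Let $S_n$ be smooth non-increasing approximations of $\un_{(-\infty,0)}$. For $g\in\mathcal C_c^\infty(\R)$ we have $g(U)=\lim_n\int g'(x)S_n(G(x))dx$. The Malliavin derivative of this integral is the integral of $-g'DG/\partial_xG$ against the measure $-S_n'(G)\partial_xG\,dx$, which has mass at most one and converges to the Dirac mass at $U$. Since $D$ is closed, we get $Dg(U)=-g'(U)(DG/\partial_xG)(U)$. We let $g$ tend to the identity. The derivatives in the parameters are given by the same formula, and higher derivatives follow by induction as in (i).
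\end{proof}

The process $\zeta:=\ln|y|+i(\Theta-\gl t/2)$ solves
$$d\zeta=\frac{i\alpha}2\Big(d\xi_0+\frac1{\sqrt2}e^{-i\gl t-2i\Im\zeta}\circ d\xi_1\Big)\;.$$
The coefficients of this SDE and all their derivatives in $(\zeta,\gl,\alpha,\phi)$ are bounded, uniformly in $t$, $\gl$ and $N$. The standard estimates for such SDEs (\cite[Section 2.2]{Nualart}, \cite[Section 4.6]{Kunita}) show that $\zeta$, $e^{\pm\zeta}$ and all their derivatives in $(\gl,\alpha,\phi)$ are $O_\infty(1)$. The same applies to $v$.

By \eqref{Eq:dlambda}, Lemma \ref{Lemma:Tame} applies to
$$G(x):=\Theta(1;2\pi j+x,\alpha,\phi)-\pi j=x/2+\Im\zeta(1)\;.$$
Indeed $\P(G(x)\le0)+\P(G(-x)\ge0)\le C_px^{-p}$ for $x>0$, so the zero exists and has bounded moments. The equation $\Theta(1;\gl,\alpha,\phi)=\pi j$ therefore has a unique solution $\Lambda_j=\Lambda_j(\alpha,\phi)$, and
\begin{equation}\label{Eq:LambdaTame}
\Lambda_j-2\pi j\ \text{ is a tame field of $(\alpha,\phi)$ that vanishes at }\alpha=0\;.
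\end{equation}
Note that $\Lambda_j(\alpha,0)=\Lambda_j^{\alpha^2}$. We write $y_j,v_j$ for $y,v$ taken at $\gl=\Lambda_j$. These processes are $O_\infty(1)$, and $\|y_j\|^{-2}=O(1)$.

\subsection{Oscillatory estimates}

A \emph{factor of frequency $j$} is one of the processes $y,v$, or one of their partial derivatives in $(\gl,\alpha)$, taken at deterministic $\alpha,\phi$ and at $\gl=2\pi j+U$ with $U=O(1)$. Its complex conjugate is a factor of frequency $-j$. A \emph{monomial} is a product of a bounded number of factors, and its frequency is the sum of theirs.

\begin{proposition}\label{Prop:Osc}
(i) If $u$ is a monomial of frequency $n$, then for $\omega\in\R$ and $t\in[0,1]$
$$\int_0^te^{i\omega r}u(r)dr=O\Big(\frac1{1+|\omega+\pi n|}\Big)\;.$$
Moreover the $\frac13$-H\"older norm of $t\mapsto e^{-i\pi nt}u(t)$ has bounded moments.

(ii) For each $j$, let $u_j$ be a monomial of frequency $2j$ and let $F_j$ be a random variable. Then for all $k\ge0$ and $p>2$, viewing the sum as an $L^2([0,1])$-valued variable,
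\begin{equation}\label{Eq:Bessel}
\Big\|\sum_jF_ju_j\Big\|_{k,2}^2\le C\sum_j\|F_j\|_{k+1,p}^2\;.
\end{equation}
\end{proposition}

\begin{proof}
Replace the variables $U$ in the factors by deterministic numbers $x$. By \eqref{Eq:y}, $e^{-i\pi nt}u(t)$ is then an It\^o process with tame drift and diffusion coefficients, because the exponential removes the large part of the drift. Substituting the variables $U$ back with \eqref{Eq:Subst}, we find
\begin{equation}\label{Eq:Slow}
e^{-i\pi nt}u(t)=u(0)+\int_0^tb(r)dr+\delta(\un_{[0,t]}c)\;,
\end{equation}
where $b=O(1)$ in $L^2([0,1])$ and $c=O_\infty(1)$. The H\"older bound follows from \eqref{Eq:Malliavin} and Kolmogorov's criterion. Set $g(r):=\un_{r\le t}\int_r^te^{i(\omega+\pi n)r'}dr'$. By Fubini's Theorem the integral in (i) equals $g(0)u(0)+\int gb+\delta(gc)$. This proves (i).

We turn to (ii). Multiply \eqref{Eq:Slow} by $F_j$ and use \eqref{Eq:Malliavin}:
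$$F_ju_j(t)=e^{2i\pi jt}\,T_t(\mathbf u_j)\;,\qquad\mathbf u_j:=\big(F_ju_j(0),\,F_jb_j+c_j\cdot DF_j,\,F_jc_j\big)\;,$$
where $T_t(u_0,b,c):=u_0+\int_0^tb+\delta(\un_{[0,t]}c)$. Endow such triples with the Hilbert norm
$$\|(u_0,b,c)\|_*^2:=\|u_0\|_{k,2}^2+\|b\|_{k,2}^2+\|c\|_{k+1,2}^2\;.$$
By \eqref{Eq:Malliavin}, the linear map $T_t$ is bounded from $\|\cdot\|_*$ to $\|\cdot\|_{k,2}$, uniformly in $t$. Parseval's identity then gives
$$\int_0^1\Big\|\sum_jF_ju_j(t)\Big\|_{k,2}^2dt\le C\int_0^1\Big\|\sum_je^{2i\pi jt}\mathbf u_j\Big\|_*^2dt=C\sum_j\|\mathbf u_j\|_*^2\;.$$
Finally $\|\mathbf u_j\|_*\le C\|F_j\|_{k+1,p}$ by H\"older's inequality.
\end{proof}

We call a process \emph{elementary} if each of its coordinates is a sum of a bounded number of terms $F\un_{[0,t]}u$, with $F=O(1)$, $t$ deterministic and $u$ a monomial. Products of elementary processes are elementary. All the frequencies are bounded by $CK$, which is much smaller than $N$. Hence, for an elementary process $u$,
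\begin{equation}\label{Eq:Fast}
\int_0^1e^{i\omega t}u(t)dt=O(1/|\omega|)\quad\text{if }|\omega|\ge N\;,\qquad\int_0^1\Omega_{mn}(t)u(t)dt=O(1/N)\;.
\end{equation}

\subsection{Derivatives in the noise and in $\phi$}

Since $[y,v]=1$, the solution of \eqref{Eq:y} equal to $w$ at time $r$ is $[y(r),w]\,v-[v(r),w]\,y$. By variation of constants, for $u\in\{y,v\}$ we have $D_ru(t)=P(r)\nabla_ru(t)$, where for $x\in\R^3$
\begin{equation}\label{Eq:Nabla}
x\cdot\nabla_ru(t):=\frac\alpha2\un_{r\le t}\Big(v(t)\;x\cdot q(y,u)(r)-y(t)\;x\cdot q(v,u)(r)\Big)\;.
\end{equation}
We extend $\nabla$ by differentiation in $\gl$ and by the chain rule, so that $DF=P\nabla F$ remains true. In particular $\nabla\Theta(1)=\alpha\,q(y,y)/(2|y(1)|^2)$, and by \eqref{Eq:dlambda}
\begin{equation}\label{Eq:NablaLambda}
\nabla\Lambda_j=-\alpha\,\frac{q(y_j,y_j)}{\|y_j\|^2}\;.
\end{equation}

\begin{lemma}\label{Lemma:Phi}
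Let $\alpha\le3a$, and let $F$ be $\Lambda_j$, $\Re y_j(t)$ or $\Im y_j(t)$. Then $\nabla F/a$ is elementary and
$$\partial_\phi F=\delta(Q\nabla F)+O(a/N)\;.$$
\end{lemma}

\begin{proof}
By \eqref{Eq:Nabla} and \eqref{Eq:NablaLambda}, $\nabla_rF$ is a sum of at most three terms $\alpha G\,\un_{r\le t'}\,p(r;\Lambda_j)$. Here $p$ is $q(y,y)$ or $q(v,y)$, and $G$ is a polynomial in $\|y\|^{-2}$ and in the coordinates of $y(t),v(t),\partial_\gl y(t)$, taken at $\gl=\Lambda_j$. Thus $\nabla F/a$ is elementary. So is $\nabla G$, by \eqref{Eq:Nabla} and the second identity in \eqref{Eq:dlambda}.

Let $d\xi':=Q^\intercal d\mathbf W$. By variation of constants, $\partial_\phi y(t)$ is given by \eqref{Eq:Nabla} with $\un_{r\le t}\,x\cdot q$ replaced by $\int_0^tq\circ d\xi'$. Since $\partial_\phi$ and $\nabla$ obey the same chain rule, $\partial_\phi F$ is the sum of the corresponding terms
$$\alpha G\,\Big(\int_0^{t'}p(r;\gl)\circ d\xi'(r)\Big)\Big|_{\gl=\Lambda_j}\;.$$
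We turn such a term into $\alpha\,\delta(G\un_{[0,t']}Qp(\cdot\,;\Lambda_j))$ in three steps. We pass to the It\^o integral, we substitute $\Lambda_j$ with \eqref{Eq:Subst}, and we move $G$ inside with \eqref{Eq:Malliavin}. The three corrections are
$$\frac{\alpha G}2\langle p,\xi'\rangle_{t'}\;,\qquad\alpha G\int_0^{t'}\partial_\gl p\cdot Q^\intercal P\,\nabla\Lambda_j\;,\qquad\alpha\int_0^{t'}p\cdot Q^\intercal P\,\nabla G\;,$$
taken at $\gl=\Lambda_j$. As $d\langle\xi',\xi\rangle=Q^\intercal P\,dt$, each of them is $\alpha$ times a sum of integrals of elementary processes against entries of $Q^\intercal P$. We conclude with \eqref{Eq:PQ} and \eqref{Eq:Fast}.
\end{proof}

\section{Integration by parts in the eigenvalues}\label{Sec:IBP}

For $s\in[0,1]$ and $\phi\in[0,\pi/2]$, set
$$\alpha_j=\alpha_j^s:=\frac a{1+sj/N}\;,\qquad Y^{s,\phi}:=\big(\Lambda_j(\alpha^s_j,\phi)\big)_{|j|\le K}\;.$$
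Thus $Y^{0,0}=(\Lambda_j^\tau)_j$ and $Y^{1,0}=(\Lambda_j^{\tau_j})_j$. Unless stated otherwise, $y_j$ and $v_j$ are now taken at $\alpha=\alpha_j$. We say that a random vector $Y$ is \emph{admissible} if $Y_j=Y_j^{s,\phi}+O(a/N)$ for some $(s,\phi)$ and all $j$. In this section we construct vector fields that move an admissible vector with a prescribed velocity, and we bound their divergence.

\subsection{Dual vector fields}

Define
$$z_j:=(0,\sqrt2\,i\,y_jv_j)\;,\qquad Z_j:=\alpha_j^{-1}Pz_j\in H\;.$$

\begin{lemma}\label{Lemma:Dual}
If $Y$ is admissible, then $\langle DY_l,Z_j\rangle=\un_{l=j}+\cE_{lj}$ with $\cE_{lj}=O(1/N)$.
\end{lemma}

\begin{proof}
Since $Z_j=O(1/a)$, we may assume that $Y=Y^{s,\phi}$. By \eqref{Eq:PQ}, \eqref{Eq:Fast} and \eqref{Eq:NablaLambda},
$$\langle DY_l,Z_j\rangle=\frac{\alpha_l}{\alpha_j\|y_l\|^2}\,J+O(1/N)\;,\qquad J:=\int_0^1\Im(\bar y_l^2y_jv_j)\,dt\;.$$
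If $l=j$, then $J=\|y_j\|^2$ because $[y_j,v_j]=1$.

Let $l\ne j$. For the moment, take $\Lambda_l,y_l$ at an arbitrary $\alpha\in I$ and $\Lambda_j,y_j,v_j$ at an arbitrary $\alpha'\in I$. Then $J$ is a tame field of $(\alpha,\alpha')$. Since $y_l$ and $y_j$ are real at $t=0$ and $t=1$, the product $[y_l,y_j][y_l,v_j]$ vanishes at these two times. We compute its increment with \eqref{Eq:Wronskian} for deterministic $\gl,\gl'$, and then substitute the eigenvalues. This gives
$$(\Lambda_j-\Lambda_l)J=(\alpha-\alpha')R\;,$$
where $R$ is the value of a tame field of Stratonovich integrals, so that $R=O(1)$.

If $\alpha=\alpha'$ then $\Lambda_j\ne\Lambda_l$, and therefore $J=0$. By tameness, $J=O(|\alpha-\alpha'|)$ in general. Inserting $\Lambda_j-\Lambda_l=2\pi(j-l)+O(1)$ in the last display, we improve this to $(j-l)J=O(|\alpha-\alpha'|)$. It remains to note that $|\alpha_l-\alpha_j|\le C|j-l|/N$.
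\end{proof}

Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $[0,1/8]$ and to $0$ on $[1/4,\infty)$. Given an admissible $Y$ and a real random vector $V=(V_j)_j$, define
$$\chi:=\chi_0(\|\cE\|_{\mathrm{HS}}^2)\;,\qquad\tilde V:=\chi\,(\Id+\cE)^{-1}V\;,\qquad h_V:=\sum_j\tilde V_jZ_j\;,$$
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. By construction,
\begin{equation}\label{Eq:Velocity}
\langle DY_j,h_V\rangle=\chi V_j\;.
\end{equation}
We write $|V|_{k,p}:=\max_j\|V_j\|_{k,p}$.

\begin{proposition}\label{Prop:Div}
We have $1-\chi=O(N^{-n})$ for every $n$. For $k\ge0$ and $2\le p<p'$,
\begin{align}
|\tilde V-V|_{k,p}&\le C\,(K/N)\,|V|_{k,p'}\;,\label{Eq:Vtilde}\\
\|\delta(h_V)\|_{k,2}&\le Ca^{-1}\sqrt K\,|V|_{k+2,p'}\;,\label{Eq:Div2}\\
\|\delta(h_V)\|_{k,p}&\le Ca^{-1}K\,|V|_{k+1,p'}\;.\label{Eq:Divp}
\end{align}
\end{proposition}

\begin{proof}
By Lemma \ref{Lemma:Dual} and Minkowski's inequality, $\cE=O(K/N)$ in Hilbert--Schmidt norm, and each row of $\cE$ is $O(\sqrt K/N)$ in Euclidean norm. The variable $1-\chi$ is $O(1)$. Together with its derivatives, it vanishes outside an event of probability at most $C_n(K/N)^n$, for every $n$. This proves the first claim.

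The map $\cE\mapsto\chi_0(\|\cE\|^2_{\mathrm{HS}})(\Id+\cE)^{-1}$, from the Hilbert--Schmidt norm to the operator norm, has derivatives of every order bounded independently of the dimension. For $p<p''<p'$, we deduce that $\|\tilde V\|_{k,p''}\le C\sqrt K|V|_{k,p'}$ in Euclidean norm. Now \eqref{Eq:Vtilde} follows from $\tilde V=\chi V-\cE\tilde V$ and the bound on the rows.

Since $y_jv_j$ is a monomial of frequency $2j$, \eqref{Eq:Div2} follows from \eqref{Eq:Malliavin}, \eqref{Eq:Bessel} and \eqref{Eq:Vtilde}. Using the triangle inequality instead of \eqref{Eq:Bessel} gives \eqref{Eq:Divp}.
\end{proof}

\subsection{Test functions}

To keep track of the eigenvectors, let $\Xi=\Xi^{s,\phi}$ be the vector formed by the real and imaginary parts of $y_j(t)$, for $|j|\le K$ and $t\in N^{-3}\Z\cap[0,1]$. An admissible vector $Y$ is always paired with the $\Xi$ that has the same $(s,\phi)$. Since $\Xi$ has at most $CN^4$ coordinates, any random vector $(F_m)$ with the same index set satisfies
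\begin{equation}\label{Eq:Max}
F_m=O(\eps\ln N)\text{ for all }m\quad\Longrightarrow\quad\E\max_m|F_m|\le C\eps N^{\eta/2}\;.
\end{equation}

Fix $M\in[0,\sqrt N]$. A \emph{test function} is a smooth map $f(x,\psi)$ with values in $[0,1]$ and bounded derivatives, which is $M$-Lipschitz in $\psi$ for the supremum norm. We write $\partial_j$ for $\partial_{x_j}$, and we set
$$\mathbf d_M\big((Y,\Xi),(Y',\Xi')\big):=\sup_f|\E f(Y,\Xi)-\E f(Y',\Xi')|\;.$$
Note that $\mathbf d_0=\dTV(Y,Y')$. We call $f$ \emph{regular} if, for a suitable absolute constant $C$, we have $|\partial_jf|\le CN^3/a$ and $|\partial_j\partial_lf|\le CN^6/a^2$.

For any smooth $f$ with derivatives of polynomial growth, \eqref{Eq:Velocity} and duality give
\begin{equation}\label{Eq:IBP}
\E\Big[\chi\sum_jV_j\,\partial_jf\Big]=\E[f\,\delta(h_V)]-\sum_m\E\big[\partial_{\psi_m}f\,\langle D\Xi_m,h_V\rangle\big]\;,
\end{equation}
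where $f$ and its derivatives are evaluated at $(Y,\Xi)$.

\begin{proposition}\label{Prop:Transport}
(i) If $Y$ is admissible, $f$ is regular and $V_j=O(a\eps)$ for all $j$, then
$$\Big|\E\sum_jV_j\,\partial_jf(Y,\Xi)\Big|\le C\eps\,(\sqrt K+MN^{\eta/2})\;.$$
(ii) For admissible vectors, restricting the supremum in $\mathbf d_M$ to regular functions changes it by at most $CN^{-2}$.
\end{proposition}

\begin{proof}
Let $\Xi_m$ be a coordinate of $y_l(t)$. By \eqref{Eq:Nabla} and \eqref{Eq:NablaLambda}, the complex component of $\nabla\Xi_m/a$ only involves the monomials $y_l^2$ and $y_lv_l$, which have frequency $2l$. Proposition \ref{Prop:Osc}(i), together with \eqref{Eq:PQ} and \eqref{Eq:Fast}, thus gives
$$\langle D\Xi_m,Z_j\rangle=O\big(1/(1+|j-l|)\big)\;.$$
Hence $\langle D\Xi_m,h_V\rangle=O(\eps\ln N)$. We have $\sum_m|\partial_{\psi_m}f|\le M$. By \eqref{Eq:Div2} and \eqref{Eq:Max}, the right-hand side of \eqref{Eq:IBP} is therefore bounded by $C\eps(\sqrt K+MN^{\eta/2})$, for every test function. If $f$ is regular, the factor $\chi$ can be removed from the left-hand side at a cost $C_n\eps N^{-n}$. This proves (i).

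Now let $f$ be any test function and let $w$ be a deterministic vector with $|w_j|\le aN^{-3}$. Apply the bound on \eqref{Eq:IBP} with $V=w$ to the translates $f(\cdot+rw,\cdot)$, and integrate over $r\in[0,1]$. We obtain
$$|\E f(Y+w,\Xi)-\E f(Y,\Xi)|\le\E[1-\chi]+CN^{-3}(\sqrt K+MN^{\eta/2})\le CN^{-2}\;.$$
Averaging $f(\cdot+w,\cdot)$ against a product of smooth densities at scale $aN^{-3}$ produces a regular function, and (ii) follows.
\end{proof}

\section{Coupling of the eigenvalues and eigenvectors}\label{Sec:Upper}

We go from $X=(X_j)_{|j|\le K}$ to $Y^{0,0}$ along the path
$$X\ \longrightarrow\ Y^{1,\pi/2}\ \longrightarrow\ Y^{1,0}\ \longrightarrow\ Y^{0,0}\;.$$
The first step freezes the strength of the noise felt by each eigenvalue. The second one replaces one Brownian motion by three. The third one makes the strength constant.

\subsection{Freezing the strength of the noise}

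\begin{lemma}\label{Lemma:Freeze}
There exists a vector $\tilde X$ with $\tilde X_j=Y_j^{1,\pi/2}+O(a/N)$ and $\P(\tilde X\ne X)\le C_nN^{-n}$ for every $n$. Moreover
\begin{equation}\label{Eq:Step1}
\mathbf d_M\big((\tilde X,\Xi^{1,\pi/2}),(Y^{1,\pi/2},\Xi^{1,\pi/2})\big)\le CN^{-1}(\sqrt K+MN^{\eta/2})\;.
\end{equation}
\end{lemma}

\begin{proof}
Here $\phi=\pi/2$ and $s=1$. Let $g:\R\to[1/2,3]$ be smooth, with bounded derivatives, and equal to $1/(1+x)$ for $|x|\le1/2$. Set $\mathsf a(\gl):=a\,g(\gl/(2\pi N))$, so that $\alpha_j=\mathsf a(2\pi j)$. By \eqref{Eq:Sturm}, any solution of $\gl=\Lambda_j(\mathsf a(\gl))$ with $|\gl|\le\pi N$ equals $X_j$.

We solve a truncated version of this equation. Let
\begin{align*}
\chi_j&:=\chi_0\Big(\frac1N\int_I\big(|\partial_\alpha\Lambda_j|^2+|\partial^2_\alpha\Lambda_j|^2\big)d\alpha\Big)\;,\\
R_j(x)&:=\chi_j\,\big(\Lambda_j(\mathsf a(2\pi j+x))-\Lambda_j(\alpha_j)\big)\;.
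\end{align*}
By \eqref{Eq:LambdaTame}, the field $(N/a)R_j$ is tame. On $\{\chi_j\ne0\}$ we have $\sup_I|\partial_\alpha\Lambda_j|\le C\sqrt N$, so $|R_j'|\le1/2$ everywhere for $N$ large. The field
$$G(x):=2\pi j+x-\Lambda_j(\alpha_j)-R_j(x)$$
thus has a unique zero $U_j$, and $|U_j|\le2|G(0)|$. Lemma \ref{Lemma:Tame} gives $U_j=O(1)$, and then
$$\tilde X_j:=2\pi j+U_j=\Lambda_j(\alpha_j)+R_j(U_j)=\Lambda_j(\alpha_j)+O(a/N)\;.$$
Outside an event of probability at most $C_nN^{-n}$, we have $\chi_j=1$ and $|\tilde X_j|\le\pi N$ for all $j$, and hence $\tilde X=X$.

All the vectors on the segment from $Y^{1,\pi/2}$ to $\tilde X$ are admissible, and the velocity along it is $O(a/N)$. Proposition \ref{Prop:Transport} gives \eqref{Eq:Step1}.
\end{proof}

\subsection{The eigenvalues}

\begin{proof}[Proof of Theorem \ref{Th:Moving}]
Take $M=0$. By Lemma \ref{Lemma:Freeze} and Proposition \ref{Prop:Transport}(ii), it suffices to show that for every regular $f$
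\begin{equation}\label{Eq:Goal}
|\partial_\phi\,\E f(Y)|\le CK^{1+\eta}/N\;,\qquad Y:=Y^{1,\phi}\;.
\end{equation}
By Lemma \ref{Lemma:Phi} and duality,
$$\partial_\phi\,\E f(Y)=\E\sum_jV_j\,\partial_jf(Y)+\E\sum_{j,l}\Gamma_{jl}\,\partial_j\partial_lf(Y)\;,$$
where $V_j=O(a/N)$ and $\Gamma_{jl}:=\int\nabla Y_j\cdot Q^\intercal P\,\nabla Y_l$. The first term is bounded by $C\sqrt K/N$, by Proposition \ref{Prop:Transport}(i).

For the second term we integrate by parts twice. By \eqref{Eq:PQ} and \eqref{Eq:Fast}, $\Gamma_{jl}=O(a^2/N)$. Let $\Gamma_j$ be the $j$-th row of $\Gamma$ and let $W_j:=\delta(h_{\Gamma_j})$. Apply \eqref{Eq:IBP} first to each $\partial_jf$ and then to $f$. Since $f$ is regular, the factors $\chi$ can be removed at negligible cost, and
$$\Big|\E\sum_{j,l}\Gamma_{jl}\,\partial_j\partial_lf(Y)-\E[f(Y)\,\delta(h_W)]\Big|\le CN^{-2}\;.$$
By \eqref{Eq:Div2} and \eqref{Eq:Divp}, $|W|_{2,2}\le Ca\sqrt K/N$ and $|W|_{2,4}\le CaK/N$. By H\"older's inequality, $|W|_{2,p}\le CaK^{1/2+\eta}/N$ for some $p>2$ that depends only on $\eta$. A last application of \eqref{Eq:Div2} gives $\|\delta(h_W)\|_{0,2}\le CK^{1+\eta}/N$, which proves \eqref{Eq:Goal}.
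\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}: upper bound]
We have $|\partial_s\alpha_j^s|\le CaK/N$. By tameness, all the coordinates of $\partial_sY^{s,0}$ and $\partial_s\Xi^{s,0}$ are $O(aK/N)$. Proposition \ref{Prop:Transport} and \eqref{Eq:Max} yield
\begin{equation}\label{Eq:Step3}
\mathbf d_M\big((Y^{1,0},\Xi^{1,0}),(Y^{0,0},\Xi^{0,0})\big)\le C\frac KN(\sqrt K+MN^{\eta/2})\;.
\end{equation}
We take $M=0$ and combine this with Theorem \ref{Th:Moving}.
\end{proof}

\subsection{The eigenvectors}

Test functions are only Lipschitz in $\psi$, so second derivatives must now be avoided. To this end we subtract from $\partial_\phi$ an infinitesimal rotation of the Wiener space, in the spirit of the tangent processes of \cite{CM}. This does not affect the laws, and it makes the velocity small.

\begin{lemma}\label{Lemma:Rotation}
We have
$$\mathbf d_M\big((Y^{1,\pi/2},\Xi^{1,\pi/2}),(Y^{1,0},\Xi^{1,0})\big)\le CN^{-1/2}(\sqrt K+MN^{\eta/2})\;.$$
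\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $L^2([0,1],\R^3)$ onto the Fourier modes $e^{2i\pi nt}$ with $|n|<N/2$. Then $\Pi\Omega\Pi=0$. The operator $\cA:=Q\Pi P^\intercal-P\Pi Q^\intercal$ on $H$ is deterministic, antisymmetric and uniformly bounded. By \eqref{Eq:PQ}, it satisfies $\cA P\Pi=Q\Pi$.

Let $(F_m)$ be the list of all the coordinates of $(Y^{1,\phi},\Xi^{1,\phi})$, and let $f$ be regular. By duality and antisymmetry,
$$\E\sum_m\partial_mf(F)\,\delta(\cA DF_m)=\E\sum_{m,m'}\partial_m\partial_{m'}f(F)\,\langle DF_{m'},\cA DF_m\rangle=0\;.$$
Therefore $\partial_\phi\E f(F)=\E\sum_mV_m\,\partial_mf(F)$ where, by Lemma \ref{Lemma:Phi},
$$V_m:=\partial_\phi F_m-\delta(\cA DF_m)=\delta\big((Q-\cA P)(\Id-\Pi)\nabla F_m\big)+O(a/N)\;.$$
By \eqref{Eq:Fast}, the $n$-th Fourier coefficient of $\nabla F_m$ is $O(a/|n|)$ for $|n|\ge N/2$. Hence $(\Id-\Pi)\nabla F_m=O(aN^{-1/2})$, and so $V_m=O(aN^{-1/2})$. We conclude with Proposition \ref{Prop:Transport} for the coordinates of $Y$, and with \eqref{Eq:Max} for those of $\Xi$.
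\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Joint}]
Set $\eps_*:=N^{-1/2}+K/N$ and $M:=N^{-3\eta/2}/\eps_*$. Write $(Y,\Xi):=(\tilde X,\Xi^{1,\pi/2})$ and $(Y',\Xi'):=(Y^{0,0},\Xi^{0,0})$. Since $\sqrt{K/N}\le N^{-1/6}$, Lemma \ref{Lemma:Rotation}, \eqref{Eq:Step1} and \eqref{Eq:Step3} show that the distance $\mathbf d_M$ between these pairs is at most $C(\kappa+N^{-\eta})$.

Consider the metric $1\wedge(n|x-x'|+M|\psi-\psi'|_\infty)$. Up to an additive constant, every $1$-Lipschitz function for it is a uniform limit of test functions. By the Kantorovich--Rubinstein duality, some coupling of the two pairs has expected distance at most $\mathbf d_M$. Take a weak limit of these couplings as $n\to\infty$. Under the limit,
$$\P\big(Y\ne Y'\text{ or }|\Xi-\Xi'|_\infty\ge N^{3\eta/2}\eps_*\big)\le C(\kappa+N^{-\eta})\;.$$
We extend this coupling to the Brownian motions behind each pair, using conditional laws. By Lemma \ref{Lemma:Freeze}, this settles the claim on the eigenvalues.

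Let $y_j$ and $y_j'$ be the processes sampled by $\Xi$ and $\Xi'$, so that $\Psi_j^\tau=y_j'/\|y'_j\|$. Let $y_j^*:=y(\cdot\,;\tilde X_j,\mathsf a(\tilde X_j),\pi/2)$. By \eqref{Eq:Schrodinger}, outside the exceptional event in the proof of Lemma \ref{Lemma:Freeze}, $\Psi_j^{(E)}$ is the normalization of
$$\hat y_j:=y_j^*+\frac{\tilde X_j}{2\pi N}\,e^{-i\pi Nt}\Re(e^{i\pi Nt}y_j^*)\;.$$
The variables $(N/K)\|\hat y_j-y_j\|_\infty$, $\|y'_j\|_\infty$ and $1/\|y_j'\|$ have bounded moments, by tameness. So do the $\frac13$-H\"older norms of $e^{-i\pi jt}y_j$ and $e^{-i\pi jt}y'_j$, by Proposition \ref{Prop:Osc}. With probability at least $1-C/N$, all these variables are smaller than $N^{\eta/10}$, for all $j$.

The grid has mesh $N^{-3}$. On the intersection of the good events, we thus have $\|\hat y_j-y_j'\|_\infty\le CN^{3\eta/2}\eps_*$, which is smaller than $\|y_j'\|/2$. After normalization the distance is at most $CN^{9\eta/5}\eps_*\le N^{2\eta}\eps_*$.
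\end{proof}

\section{Optimality of the rate}\label{Sec:Lower}

For large $K$, we detect the variation of $\tau_j$ across the window with a quadratic statistic, and we transfer the result to $\cH_L$ by Theorem \ref{Th:Moving}. For bounded $K$, the error in Theorem \ref{Th:Moving} has the same order as the effect to be detected, and we use an Edgeworth expansion instead.

\subsection{Large windows}

In this subsection $\phi=0$, and we write $Y^s:=Y^{s,0}$ and $\beta:=\cB(1)$. For fixed $\gl$, the process $\int_0^\cdot\Re(e^{2i\Theta}d\cW)$ is a Brownian motion independent of $\cB$, by L\'evy's characterization. Since $\{\Lambda_j\le\gl\}=\{\Theta(1)\ge\pi j\}$, we deduce from \eqref{Eq:Sch} that
\begin{equation}\label{Eq:Marginal}
\text{given }\cB\;,\qquad\Lambda_j(\alpha,0)\sim\cN(2\pi j-\alpha\beta,\alpha^2/2)\;.
\end{equation}
We will also use the Gaussian Poincar\'e inequality in the variable $\cW$:
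\begin{equation}\label{Eq:Poincare}
\E\big[(F-\E[F\,|\,\cB])^2\big]\le\E\int_0^1|(\nabla_tF)_1|^2dt\;.
\end{equation}

\begin{lemma}\label{Lemma:Large}
We have $\dTV(Y^1,Y^0)\ge1-C/\kappa^2$. If $\kappa\le1$, then $\dTV(Y^1,Y^0)\ge c\kappa$.
\end{lemma}

\begin{proof}
Set
$$T_s:=-\frac1{K^{3/2}}\sum_jj\,\frac{(Y_j^s-2\pi j)^2}{a^2}\;,\qquad m_s:=-\frac1{K^{3/2}}\sum_j\frac j{(1+sj/N)^2}\;.$$
Pairing $j$ with $-j$ shows that $s\kappa\le m_s\le8s\kappa$. By \eqref{Eq:Marginal}, $\E[T_s|\cB]=(\beta^2+\frac12)m_s$. By \eqref{Eq:LambdaTame} and \eqref{Eq:NablaLambda}, $(\nabla T_s)_1=\sum_jF_jy_j^2$ with $F_j=O(K^{-1/2})$. Hence \eqref{Eq:Poincare} and \eqref{Eq:Bessel} give
$$\E\big[(T_s-(\beta^2+\tfrac12)m_s)^2\big]\le C\;.$$
By Chebyshev's inequality, $\P(T_0>\kappa/4)+\P(T_1\le\kappa/4)\le C/\kappa^2$. This is the first claim.

Assume that $\kappa\le1$. Then $\E T_s^2\le C$. Moreover $\partial_sT_s=O(\kappa)$, by the triangle inequality. Let $g(x):=R\tanh(x/R)$, so that $|1-g'(x)|\le|x|/R$. By the Cauchy--Schwarz inequality,
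$$|\partial_s\,\E[T_s-g(T_s)]|\le C\kappa/R\;.$$
On the other hand $\E T_1-\E T_0\ge\kappa$. For a large constant $R$ we get $\E g(T_1)-\E g(T_0)\ge\kappa/2$. Since $|g|\le R$, the second claim follows.
\end{proof}

\subsection{Bounded windows}

\begin{lemma}\label{Lemma:Small}
For $N$ large, $\Delta_1\ge c/N$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Marginal}, $\P(\Lambda^\tau_j\le2\pi j+a)$ does not depend on $j$. It thus suffices to show that $p_j:=\P(X_j\le2\pi j+a)$ satisfies $p_1-p_{-1}\ge c/N$.

Fix $j=\pm1$. Take $\phi=\pi/2$, $\gl=2\pi j+a$, $\nu=\pi N+\gl/2$ and $\alpha=a\pi N/\nu$. The angle $\theta:=\pi Nt+\Theta$ solves $d\theta=\nu\,dt-\alpha\sin^2\theta\circ dB^{(L)}$. Let $F_t:=(\theta(t)-\nu t)/\alpha$. By \eqref{Eq:Sturm},
$$p_j=\P\big(F_1\ge-\nu/(2\pi N)\big)\;.$$
We expand the characteristic function $\hat\mu(\omega):=\E e^{i\omega F_1}$.

\smallskip
\emph{Step 1: Large $\omega$.} We have $F_1=O(1)$, because $\Im\zeta(1)$ is tame and vanishes at $\alpha=0$. By the formula for $\nabla\Theta(1)$, \eqref{Eq:PQ} and \eqref{Eq:Fast},
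$$\|DF_1\|^2=G\,(1+R)\;,\qquad G:=\frac3{8|y(1)|^4}\int_0^1|y|^4\;,$$
with $G^{\pm1}=O(1)$ and $R=O(1/N)$. Insert the cutoff $\chi_0(R^2)$, and integrate by parts $n$ times along $DF_1/\|DF_1\|^2$. This gives, for every $n$,
\begin{equation}\label{Eq:Decay}
|\hat\mu(\omega)|\le C_n(|\omega|^{-n}+N^{-n})\;.
\end{equation}

\emph{Step 2: Moderate $\omega$.} For a trigonometric polynomial $h$, let $m_h(t):=\E[h(\theta(t))e^{i\omega F_t}]$. By It\^o's formula,
$$m_h'=m_{\nu h'+\cL h}\;,\qquad\cL:=\tfrac12\big(\sin^2\theta\,(\alpha\partial_\theta+i\omega)\big)^2\;.$$
The mean of $\cL1$ over a period is $-\gamma$, where $\gamma:=3\omega^2/16$. Define trigonometric polynomials $h_1,h_2$ with mean zero by
$$h_1'=-(\cL+\gamma)1\;,\qquad h_2'=\gamma_1-(\cL+\gamma)h_1\;,$$
where $\gamma_1$ is the mean of $\cL h_1$. The number $\gamma_1$ and the coefficients of $h_1,h_2$ are polynomials in $(\omega,\alpha)$ that vanish at $\omega=0$. For $h:=1+h_1/\nu+h_2/\nu^2$ we have
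$$m_h'=-\gamma\,m_h+\nu^{-1}\gamma_1\,m_1+\nu^{-2}m_{(\cL+\gamma)h_2}\;.$$
Denote by $r_n$ any quantity bounded by $C|\omega|(1+|\omega|)^CN^{-n}$. Duhamel's formula first gives $m_1(t)=e^{-\gamma t}+r_1$. Inserting this in the equation, we get
$$\hat\mu(\omega)=m_1(1)=e^{-\gamma}+\nu^{-1}\big((\gamma_1+h_1(0))e^{-\gamma}-m_{h_1}(1)\big)+r_2\;.$$
The function $h_1$ is a combination of the $e^{2in\theta}$ with $|n|\le2$, and $m_{e^{2in\theta}}(1)=e^{2in\nu}\hat\mu(\omega+2n\alpha)$. Since $e^{2i\nu}=e^{ia}$, there are universal polynomials $P_n$ such that
\begin{equation}\label{Eq:Edgeworth}
\hat\mu(\omega)=e^{-3\omega^2/16}+\frac\omega\nu\sum_{|n|\le2}P_n(\omega,\alpha)\,e^{ina}\,e^{-3(\omega+2n\alpha)^2/16}+r_2\;.
\end{equation}

\emph{Step 3: Inversion.} We apply Esseen's smoothing inequality \cite[Section XVI.3]{Feller} on $[-N^2,N^2]$. We use \eqref{Eq:Edgeworth} for $|\omega|$ below a small power of $N$, and \eqref{Eq:Decay} above it. With $\Phi$ the standard Gaussian distribution function, we obtain
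$$p_j=\Phi\Big(\sqrt{\tfrac83}\,\frac\nu{2\pi N}\Big)+\frac1\nu\,G_1\Big(\frac\nu{2\pi N},\alpha,a\Big)+o(1/N)\;,$$
uniformly in $a$, where $G_1$ is a smooth function that depends on neither $j$ nor $N$. When $j$ goes from $-1$ to $1$, the ratio $\nu/(2\pi N)$, which is close to $1/2$, increases by $1/N$. The second term changes by at most $CN^{-2}$. Hence $N(p_1-p_{-1})\to\sqrt{8/3}\;\Phi'(\sqrt{2/3})>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}: lower bounds]
Note that $\Delta_K$ is non-decreasing in $K$. By Theorem \ref{Th:Moving},
\begin{equation}\label{Eq:Transfer}
|\Delta_K-\dTV(Y^1,Y^0)|\le CK^{7/6}/N=CK^{-1/3}\kappa\;.
\end{equation}
With Lemma \ref{Lemma:Large}, this gives $\Delta_K\ge c\kappa$ for $K_0\le K\le N^{2/3}$, where $K_0$ is a constant. The range $K<K_0$ is covered by Lemma \ref{Lemma:Small}, and the range $K>N^{2/3}$ by monotonicity.

If $\kappa\to\infty$, monotonicity allows us to assume that $K\le N^{3/4}$. The error in \eqref{Eq:Transfer} then tends to $0$, and Lemma \ref{Lemma:Large} gives $\Delta_K\to1$.
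\end{proof}

\section{Top of the spectrum}\label{Sec:Top}

We now prove Theorem \ref{Th:Top}. Thus $N\to\infty$, $a\to0$ and $\kappa\to\kappa_*$, so that $K\to\infty$. By \eqref{Eq:Transfer}, it suffices to find the limit of $\dTV(Y^1,Y^0)$, and we take $\phi=0$. The argument is one of local asymptotic mixed normality, see \cite{LY}: the weight in \eqref{Eq:IBP} is asymptotically a function of the eigenvalues, and this identifies the likelihood ratio. All the errors below are uniform in $s\in[0,1]$.

\medskip
\emph{Step 1: The weight.} At $\alpha=0$ we have $y_j=e^{i\pi jt}$ and $v_j=iy_j$, so $z_j$ becomes $z_j^0:=(0,-\sqrt2e^{2i\pi jt})$. Moreover, by \eqref{Eq:Wronskian},
$$G_j:=-\partial_\alpha\Lambda_j(0,0)=\beta+\frac1{\sqrt2}\Re\int_0^1e^{2i\pi jt}d\cW\;.$$
Given $\cB$, the $G_j$ are independent with law $\cN(\beta,1/2)$.

Let $V:=\partial_sY^s$. By \eqref{Eq:LambdaTame} and \eqref{Eq:Vtilde},
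$$\frac{\tilde V_j}{\alpha_j}=\frac jNG_j+O\Big(\frac KN\Big(a+\frac KN\Big)\Big)\;.$$
The complex component of $z_j-z_j^0$ is the integral over $\alpha\in[0,\alpha_j]$ of a combination of monomials of frequency $2j$, with coefficients $O(1)$. By \eqref{Eq:Bessel} and \eqref{Eq:Malliavin}, it follows that $\delta(h_V)-S\to0$ in $L^2$, where
$$S:=\sum_j\frac jN\,\delta(G_jPz_j^0)=\sum_j\frac jN\big(1-2G_j(G_j-\beta)\big)\;.$$
Set $\varsigma:=\frac23\kappa_*^2=\lim\sum_j(j/N)^2$ and $\sigma^2:=2\varsigma(1+\beta^2)$. By the Central Limit Theorem, applied conditionally on $\beta$, the pair $(S,\beta)$ converges in law to $(\sigma Z,\beta)$, where $Z$ is an independent standard Gaussian variable.

\medskip
\emph{Step 2: The weight as a function of the eigenvalues.} Let $\tilde G_j:=-(Y^s_j-2\pi j)/\alpha_j$, so that $\tilde G_j=G_j+O(a)$. For $n\in\{1,2\}$, the sum $\sum_j\frac jN(\tilde G_j^n-G_j^n)$ is centred given $\cB$, by \eqref{Eq:Marginal}. We have $(\nabla\tilde G_j)_1=y_j^2/(\sqrt2\|y_j\|^2)$. As in Step 1, $(\nabla(\tilde G_j^n-G_j^n))_1$ is therefore an integral over $[0,\alpha_j]$ of monomials of frequency $2j$, with coefficients $O(1)$. By \eqref{Eq:Poincare} and \eqref{Eq:Bessel}, the sum tends to $0$ in $L^2$.

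For a vector $Y$, set $x_j:=-(Y_j-2\pi j)/a$. Let $\bar x$ be the average of the $x_j$, and let $\Sigma_n:=\sum_j\frac jNx_j^n$. For $Y=Y^s$ we have $x_j=\tilde G_j/(1+sj/N)$. We expand in $j/N$, which is allowed since $K^4/N^3\to0$, and we use the law of large numbers. With errors tending to $0$ in $L^2$, we get $\bar x=\beta+o(1)$ and
\begin{align*}
\Sigma_1&=\sum_j\frac jNG_j-s\varsigma\beta+o(1)\;,\\
\Sigma_2&=\sum_j\frac jNG_j^2-s\varsigma(2\beta^2+1)+o(1)\;.
\end{align*}
Define $\psi(Y):=-2(\Sigma_2-\bar x\,\Sigma_1)$ and $w(Y):=2\varsigma(1+\bar x^2)$. Since $\sum_jj=0$, we obtain, in $L^1$,
\begin{equation}\label{Eq:Score}
\psi(Y^s)=S+s\sigma^2+o(1)\;,\qquad w(Y^s)=\sigma^2+o(1)\;.
\end{equation}

\medskip
\emph{Step 3: The likelihood ratio.} Fix $g\in\mathcal C_c^\infty(\R^2,[0,1])$. Let $f$ be either a regular test function with $M=0$, or a fixed smooth $[0,1]$-valued function of $(\psi,w)$. Set
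$$f_s:=f\,g(\psi,w)\exp\Big((1-s)\psi-\frac{1-s^2}2w\Big)\;.$$
These functions are uniformly bounded, and the $L^p$-norms of $a\,\partial_jf_s(Y^s)$ are at most polynomial in $N$. The factor $\chi$ in \eqref{Eq:IBP} is thus negligible. By Step 1 and \eqref{Eq:Score},
$$\partial_s\,\E f_s(Y^s)=\E\Big[f_s(Y^s)\big(\delta(h_V)-\psi(Y^s)+s\,w(Y^s)\big)\Big]+o(1)=o(1)\;,$$
uniformly over regular $f$. Integrating in $s$, we find
$$\E\big[(f\,g(\psi,w))(Y^1)\big]=\E\big[(f\,g(\psi,w)\,e^{\psi-w/2})(Y^0)\big]+o(1)\;.$$

By \eqref{Eq:Score}, $(\psi,w)(Y^0)$ converges in law to $(\sigma Z,\sigma^2)$, and $(\psi,w)(Y^1)$ is tight. To bound the distance from above, we take the supremum over regular $f$ and use Proposition \ref{Prop:Transport}(ii). To bound it from below, we take for $f$ a smooth approximation of $\un_{\psi>w/2}$. In both cases we pass to the limit and then let $g$ increase to $1$. This gives
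$$\dTV(Y^1,Y^0)\longrightarrow\E\big[(e^{\sigma Z-\sigma^2/2}-1)_+\big]=\E\big[\operatorname{erf}(\sigma/\sqrt8)\big]\;.$$
Since $\sigma^2/8=\kappa_*^2(1+\beta^2)/6$, Theorem \ref{Th:Top} is proved.\qed

\end{document}
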